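\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ed}{{\rm d}}
\newcommand{\p}{\varphi}
\newcommand{\gr}{\tilde{G}(2,7)}
\newcommand{\ip}[2]{\langle {#1},\,{#2}\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\begin{document}
\title[2-Ruled Coassociative Cones]{2-Ruled Coassociative Cones Without Structure Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Fox's correspondence between r-oriented
$2$-ruled coassociative cones in $\R^7$ and CR-holomorphic curves in the
Grassmannian of oriented $2$-planes. The calculations use only the
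determinant on $\C^3$ and the equality of mixed partial derivatives. The
proof also isolates the one exception that the statement needs: a flat
$4$-plane has rulings that are CR-holomorphic and rulings that are not.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Coassociative $4$-folds are among the calibrated submanifolds discovered
by Harvey and Lawson \cite{hl}. Those that are ruled by $2$-planes were
investigated in 2004 by Lotay \cite{lotay2r}, who treated them as Cayley
$4$-folds and reduced them to first order equations on a surface. In 2005
Fox, adapting Bryant's treatment of ruled special Lagrangian $3$-folds
\cite{bryant2}, identified the r-oriented $2$-ruled coassociative cones
with the CR-holomorphic curves of a Levi-flat almost CR-structure on the
Grassmannian $\gr$ \cite[Proposition 7.2]{fox}. Lotay later used this in
classifying the ruled Lagrangian submanifolds of $S^6$
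\cite[Proposition 4.6]{lotayrl}.

Fox's proof starts from a matrix model of $\mathfrak g_2$, derives
structure equations for a complex coframe, and compares two differential
ideals on $G_2$. The passage from a cone to a curve then splits into two
cases, and the degenerate one is referred to the study of second
fundamental forms in his thesis \cite{thesis}.

This article proves the correspondence, degenerate case included, with
none of that apparatus. An oriented $2$-plane is a complex line in a
distinguished copy of $\C^3\subset\R^7$, and the coassociative planes
through it are the complex $2$-planes through it. Where a ruling is not
CR-holomorphic, linear algebra produces one such plane for each point of
the surface. Comparing mixed partials shows that this plane does not move,
so the cone is flat. The facts quoted are the transitivity of $G_2$ on
$S^6$ and the basic properties of coassociative $4$-folds listed in
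Section \ref{sec:coass}.

The flat case has to be mentioned in the statement. As printed,
\cite[Proposition 7.2]{fox} applies to every ruling of a coassociative
$4$-plane, and that is false for any choice of complex structure
(Example \ref{ex:bad}). Theorem \ref{thm:main} contains everything else
that the proposition asserts, and shows that a $4$-plane also comes from a
CR-holomorphic curve when it is suitably ruled.

Several ingredients have appeared before. The closest work is
\cite[Section 4]{lotay2r}. There, for real analytic data in $\R^8$, Lotay
uses the triple cross product to put a complex structure on the complement
of a ruling plane, and separates cases according to the complex span of
the derivatives of the ruling. Lemmas \ref{lem:planes} and \ref{lem:line}
are versions of those two steps, and his main theorem already excludes
planes. Lemma \ref{lem:line} is also an elementary instance of the theory
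of locally linearly dependent operators \cite{bs}. The idea of
differentiating the degeneracy condition is mentioned, without the
calculation, in Fox's sketch of the Cayley analogue
\cite[Proposition 2.1]{foxcayley}. What is offered here is a way to carry
out that step, and to prove Levi-flatness, in a few lines each.

Section \ref{sec:coass} contains the linear algebra. Section \ref{sec:cr}
defines the almost CR-structure. Section \ref{sec:ruled} states and proves
the correspondence, and Section \ref{sec:flat} describes two rulings of a
flat cone.

\section{Coassociative Planes in $\R^7$}\label{sec:coass}

Write $\ed x_{ijk}=\ed x_i\wedge\ed x_j\wedge\ed x_k$ and, as in
\cite{fox}, let
\[
\p=\ed x_{567}-\ed x_{512}-\ed x_{534}-\ed x_{613}-\ed x_{642}
-\ed x_{714}-\ed x_{723}.
\]
The cross product is defined by $\ip{a\times b}{c}=\p(a,b,c)$. The
stabilizer of $\p$ is $G_2\subset\operatorname{SO}(7)$, and it acts
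transitively on $S^6$ \cite{bryant1,hl}. A $4$-plane or an immersed
$4$-fold is \emph{coassociative}, for a suitable orientation, exactly when
$\p$ vanishes on it \cite{hl}. Coassociative $4$-folds are minimal
\cite{hl} and therefore real analytic \cite{morrey}.

Set $z_1=x_1+ix_2$, $z_2=x_3+ix_4$ and $z_3=x_6-ix_7$. Then
\begin{equation}\label{eq:phi}
\p=-\ed x_5\wedge\frac i2\sum_{k=1}^3\ed z_k\wedge\ed\bar z_k
-\Re(\ed z_1\wedge\ed z_2\wedge\ed z_3).
\end{equation}
The following standard fact can be read from \eqref{eq:phi} when
$u=-\partial/\partial x_5$, and so holds for every unit vector $u$ by
transitivity: \emph{the rule $iv=u\times v$ is an orthogonal complex
structure on $u^\perp$, and}
\begin{equation}\label{eq:det}
\p|_{u^\perp}=\Re\Omega
\end{equation}
\emph{for a nonzero complex volume form $\Omega$ on $u^\perp\cong\C^3$.}

Now let $E$ be an oriented $2$-plane with oriented orthonormal basis
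$e_1,e_2$. Define
\[
u=e_1\times e_2,\qquad W=(E\oplus\R u)^\perp .
\]
Both depend only on $E$. The fact above, applied to $e_1$, shows that $u$
is a unit vector orthogonal to $E$. Since
$\ip{u\times e_1}{e_2}=|u|^2=1$, we have $ie_1=e_2$. Thus
$u^\perp=E\oplus W$ is the sum of a complex line and a complex $2$-plane.
Complex scalars will always act through $u$ in this way.

\begin{lem}\label{lem:planes}
Let $a,b\in E^\perp$. Then $\p$ vanishes on $E+\R a+\R b$ if and only if
$a$ and $b$ lie in $W$ and are dependent over $\C$. In particular, the
coassociative $4$-planes containing $E$ are the spaces $E\oplus\ell$ with
$\ell\subset W$ a complex line.
\end{lem}

\begin{proof}
Since $\p(e_1,e_2,\cdot)=\ip{u}{\cdot}$, either condition puts $a$ and $b$
in $W$, and so \eqref{eq:det} applies. If they are dependent, the subspace
lies in a complex $2$-plane, on which $\Omega$ vanishes. If they are
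independent, then $\Omega(e_2,a,b)=i\,\Omega(e_1,a,b)\ne0$, so one of
$\p(e_1,a,b)$ and $\p(e_2,a,b)$ is nonzero.
\end{proof}

The space $\Hom_\R(E,W)$ is a complex vector space, with scalars acting on
the values of a map.

\begin{lem}\label{lem:line}
Let $A_1,A_2\in\Hom_\R(E,W)$ be independent over $\C$, and suppose that
$A_1x$ and $A_2x$ are dependent over $\C$ for each $x\in E$. Then the
images of $A_1$ and $A_2$ lie in a single complex line.
\end{lem}

\begin{proof}
There are nonzero complex combinations $B_1,B_2$ of $A_1,A_2$ with
$B_1e_2=0$ and $B_2e_1=0$. Then $B_1e_1$ and $B_2e_2$ are nonzero, so
$B_1,B_2$ is another basis for the complex span of $A_1,A_2$. The
hypothesis at $x=e_1+e_2$ says that $B_1e_1$ and $B_2e_2$ span the same
complex line, and this line contains all of the images.
\end{proof}

\section{An Almost CR-Structure on $\gr$}\label{sec:cr}

The terminology is that of \cite{bryant2}.

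\begin{defn}
An \emph{almost CR-structure} on a manifold is a subbundle $Q$ of its
tangent bundle together with a complex structure $J$ on $Q$. It is
\emph{Levi-flat} if $\ed\theta$ vanishes on every complex line in $Q$
whenever $\theta$ is a $1$-form annihilating $Q$. A
\emph{CR-holomorphic curve} is an immersed surface whose tangent planes
are complex lines in $Q$.
\end{defn}

Let $\gr$ be the Grassmannian of oriented $2$-planes in $\R^7$. Identify
$T_E\gr$ with $\Hom_\R(E,E^\perp)$ in the usual way, so that every local
section $x$ of the tautological bundle, viewed as an $\R^7$-valued
function, satisfies
\begin{equation}\label{eq:taut}
\ed x(A)\equiv Ax \pmod E .
\end{equation}
Define
\begin{equation}\label{eq:QJ}
Q_E=\Hom_\R(E,W),\qquad (JA)x=u\times Ax .
\end{equation}
This is an almost CR-structure of complex rank $4$ and real codimension
$2$.

\begin{rem}
It is the structure used in \cite{fox}. In a $G_2$-frame with
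$E=e_1\wedge e_2$ one has $u=-e_5$, and the forms $\omega_{ak}$ of that
article, for $a\geq3$ and $k=1,2$, send $A$ to $\ip{e_a}{Ae_k}$. So $Q$ is
cut out by $\omega_{51}$ and $\omega_{52}$. In the coordinates
\eqref{eq:phi} of the frame, Fox's $(1,0)$-forms
$\omega_{3k}+i\omega_{4k}$ and $\omega_{6k}-i\omega_{7k}$ send $A$ to
$z_2(Ae_k)$ and $z_3(Ae_k)$.
\end{rem}

\section{2-Ruled Cones and CR-Holomorphic Curves}\label{sec:ruled}

A nondegenerate r-oriented $2$-ruled cone is the cone swept out by an
immersed surface $\gamma:\Sigma\to\gr$, $\sigma\mapsto E_\sigma$. It is
parametrized by
\[
\Gamma:M=\{(\sigma,x):x\in E_\sigma\}\to\R^7,\qquad \Gamma(\sigma,x)=x.
\]
This is the $\Gamma$-construction of \cite{fox}, and the cone is
coassociative when $\Gamma^*\p=0$.

Let $\partial_1,\partial_2$ be local coordinate vector fields on $\Sigma$
and put $A_j=\ed\gamma(\partial_j)$. By \eqref{eq:taut},
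\begin{equation}\label{eq:image}
\text{the image of $\ed\Gamma$ at $(\sigma,x)$ is }\
E_\sigma+\R A_1x+\R A_2x .
\end{equation}
Lemma \ref{lem:planes} therefore gives
\begin{equation}\label{eq:crit}
\Gamma^*\p=0\iff
\begin{cases}
A_1,A_2\in Q,\text{ and}\\
A_1x,\,A_2x\text{ are dependent over $\C$ for all }(\sigma,x)\in M.
\end{cases}
\end{equation}
On the other hand, $\gamma$ is CR-holomorphic exactly when $A_1$ and $A_2$
lie in $Q$ and are themselves dependent over $\C$.

\begin{thm}\label{thm:main}
The almost CR-structure $(Q,J)$ on $\gr$ has the following properties.
\begin{enumerate}
\item It is real analytic, $G_2$-invariant and Levi-flat.
\item If $\gamma$ is a CR-holomorphic curve, then its cone is
coassociative, and $\Gamma$ is an immersion on a dense open subset of $M$.
\item Conversely, if $\Sigma$ is connected and the cone of $\gamma$ is
coassociative, then $\gamma$ is CR-holomorphic or the cone lies in a
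coassociative $4$-plane.
\item Every coassociative $4$-plane is the cone of a CR-holomorphic curve.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The definition \eqref{eq:QJ} is algebraic and involves only $\p$ and
the metric, which gives analyticity and invariance. Let $e_1,e_2$ be a
local oriented orthonormal frame of the tautological bundle. By
\eqref{eq:taut} the forms $\theta_k=\ip{u}{\ed e_k}$, $k=1,2$, span the
annihilator of $Q$, so it is enough to test these. We have
$\ed\theta_k(A,B)=\beta(A,B)-\beta(B,A)$, where
$\beta(A,B)=\ip{\ed u(A)}{\ed e_k(B)}$. For $A,B\in Q$, differentiating
$u=e_1\times e_2$ and using \eqref{eq:det} and \eqref{eq:taut} gives
\[
\beta(A,B)=\Re\bigl(\Omega(Ae_1,e_2,Be_k)+\Omega(e_1,Ae_2,Be_k)\bigr).
\]
The $E$-components of the derivatives drop out because each term already
has an argument in the complex line $E$. Thus $\beta$ is the real part of
a complex bilinear form. Hence $\beta(A,JA)=\beta(JA,A)$, that is,
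$\ed\theta_k(A,JA)=0$.

\smallskip
(2) Here $A_2=\lambda A_1$ with $\lambda\in\C\setminus\R$, so
$\Gamma^*\p=0$ by \eqref{eq:crit}. By \eqref{eq:image}, $\Gamma$ is an
immersion wherever $A_1x\neq0$. This excludes at most a line in each
$E_\sigma$.

\smallskip
(3) By \eqref{eq:crit}, $\gamma$ is tangent to $Q$. Suppose that it is not
CR-holomorphic, so that the open set $U\subset\Sigma$ on which $A_1,A_2$
are independent over $\C$ is nonempty. By Lemma \ref{lem:line}, over $U$
their images span a complex line $\ell\subset W$. It varies smoothly,
being locally spanned by one of the vectors $A_je_k$. Let $N$ be the
complex line orthogonal to $\ell$ in $W$. Then
\[
\R^7=T\oplus N\oplus\R u,
\]
where $T=E\oplus\ell$ is coassociative. We claim that $T$ is locally
constant on $U$.

Let $v$ be a local section of $T$. Since $\partial_je_k\in T$,
\[
\ip{\partial_ju}{v}=\p(\partial_je_1,e_2,v)+\p(e_1,\partial_je_2,v)=0 .
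\]
Together with $|u|=1$ and $\ip{u}{v}=0$, this shows that
$\partial_ju\in N$ and $\partial_jv\in T\oplus N$. Let $S_jv$ be the
$N$-component of $\partial_jv$. This defines bundle maps $S_j:T\to N$ that
vanish on $E$. They are complex linear. Indeed,
\[
\partial_j(u\times v)=u\times\partial_jv+\partial_ju\times v,
\]
and the last term is orthogonal to every $n\in N$, because $\partial_ju$
and $n$ lie in one complex line and so $\Omega(\partial_ju,v,n)=0$.

Now let $x$ be a local section of $E$. Then $\partial_jx$ differs from
$A_jx$ by a section of $E$, so the $N$-component of
$\partial_1\partial_2x=\partial_2\partial_1x$ gives
\begin{equation}\label{eq:key}
S_1A_2=S_2A_1 .
\end{equation}
Once bases of the complex lines $\ell$ and $N$ are chosen, $S_1|_\ell$ and
$S_2|_\ell$ are complex numbers, and \eqref{eq:key} is a complex linear
relation between $A_1$ and $A_2$. Therefore $S_1=S_2=0$. The derivatives
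of sections of $T$ thus lie in $T$, which proves the claim.

It remains to pass from $U$ to $\Sigma$ by analytic continuation. Let $Z$
be the open set of points having a neighborhood over which $\Gamma$ maps
into a fixed coassociative $4$-plane. Then $U\subset Z$. By
\eqref{eq:image} and Lemma \ref{lem:planes}, the plane at $\sigma\in Z$
equals $E_\sigma\oplus\C A_1x$ whenever $A_1x\ne0$, so it is unique and
locally constant on $Z$. Suppose that $\sigma\in\overline Z\setminus Z$.
Then $\sigma\notin U$, so as in (2) the map $\Gamma$ immerses a connected
open neighborhood $O$ of some point $(\sigma,x)$. A nonempty open part of
$O$ is mapped into a coassociative $4$-plane, and by real analyticity so
is all of $O$. But $O$ contains a nonempty open subset of $E_\tau$ for all
$\tau$ near $\sigma$, and this subset spans $E_\tau$. So $\sigma\in Z$, a
contradiction. Since $\Sigma$ is connected, $Z=\Sigma$ and the whole cone
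lies in one plane.

\smallskip
(4) By Lemma \ref{lem:planes}, a coassociative $4$-plane $T$ is a complex
$2$-plane in $u^\perp$ for some unit vector $u$. Rule it by its complex
lines. If $x\in T$ is a unit vector, then $x\times ix$ is a unit vector
with $\ip{x\times ix}{u}=\ip{u\times x}{ix}=1$, so it equals $u$. Hence
every line $E$ of the ruling determines the same complex structure. The
tangent plane of the ruling at $E$ is $\Hom_\C(E,T\cap E^\perp)$, which is
a complex line in $Q_E$.
\end{proof}

\section{Rulings of a Flat Cone}\label{sec:flat}

The ruling in part (4) is the cone on a Hopf fibration. The $3$-sphere has
many other fibrations by great circles \cite{gw}, and a linear image of
the Hopf fibration is enough to show that the alternative in part (3)
cannot be removed.

\begin{exam}\label{ex:bad}
Let $T=\{x_5=x_6=x_7=0\}$, with the coordinates $(z_1,z_2)$ of
\eqref{eq:phi}, and let $\gamma$ be its ruling by complex lines. Define
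$h:\C\to\C$ by $h(s+it)=s+2it$, and let $\gamma'$ be the image of $\gamma$
under the real linear automorphism $(z_1,z_2)\mapsto(hz_1,hz_2)$. Both are
smooth, nondegenerate, r-oriented rulings of the coassociative cone $T$,
and both contain $E=\{z_2=0\}\subset T$.

Near $E$ the planes of $\gamma$ are the graphs of the multiplications by
$c\in\C$, and the planes of $\gamma'$ are the graphs of the maps
$hch^{-1}$. The tangent planes of $\gamma$ and $\gamma'$ at $E$ are
therefore the real spans of $\{1,i\}$ and of $\{1,hih^{-1}\}$. The map
$hih^{-1}$ sends $1$ to $2i$ and $i$ to $-\frac12$, so it is not complex
linear. The two tangent planes thus meet in exactly one real line, which
is impossible for two complex lines. It follows that $\gamma'$ is not
CR-holomorphic for $J$, and that no complex structure on $Q$ makes both
rulings CR-holomorphic.
\end{exam}

\end{document}
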